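# Extrapolating Halfspace Depth when Tail Indices Differ: A Phase Transition at One Half

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical halfspace depth is zero outside the convex hull of the data. Extreme value theory removes this defect when all directions share one tail index, and the case of unequal indices has been left open. We show that the answer depends on whether the axes along which the tails differ are known. Consider operator regularly varying distributions with unknown axes, and let $\Delta$ be the gap between the largest and the smallest extreme value index. For a smooth limit measure and under a second-order condition, depths of order $1/n$ can be estimated from $n$ observations with vanishing relative error if and only if $\Delta\le 1/2$. We find the exact range of estimable depths for every $\Delta>0$. For $\Delta<1/2$ we construct an affine equivariant estimator, prove a finite-sample bound that needs no density, and show that its rate is minimax when $\Delta>0$. For $\Delta>1/2$ no estimator is consistent on a larger range than the empirical depth. When the axes are known, this barrier disappears. Under joint tail dependence, marginal standardization then extrapolates the depth for any mixture of heavy, light and short tails, as far as the margins themselves can be extrapolated.

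## 1 Introduction

The halfspace depth of Tukey [19] assigns to a point of $\mathbb R^d$ the smallest probability of a closed halfspace containing it. It is affine invariant, and it is the model for the general theory of statistical depth [6, 20]. Its empirical version cannot resolve depths of order $1/n$ or smaller. These are the depths that matter in anomaly detection, process control and risk management.

Einmahl, Li and Liu [8] and He and Einmahl [10] used extreme value theory (EVT) to estimate the depth beyond the data. They assume multivariate regular variation, which forces the same tail index in every direction. Clémençon, Fernández, Mozharovskyi and Sabourin [3] observe that this assumption seldom holds outside finance: components usually have different indices, and some have short tails. They introduce a different depth, the polar depth. They leave open whether guarantees for the halfspace depth can be obtained for such data through marginal standardization.

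There are two versions of this question. Marginal standardization presupposes that the tails differ along the coordinate axes. An affine invariant depth has no preferred axes, however, and a light tail may be carried by an unknown linear combination of heavy-tailed coordinates. In this paper we treat both versions.

Suppose first that the axes are unknown. The natural model is operator regular variation, in which the tail scales by $t^E$ for a matrix $E$. The real parts of the eigenvalues of $E$ are the extreme value indices, and $\Delta$ denotes their range. Let $k=n^{2\beta/(2\beta+1)}$ be the usual number of extremes under a second-order condition with exponent $\beta$. For a smooth limit measure, we prove that uniform ratio consistency on the set of points with depth at least $p$ is possible exactly in the following cases. The first line is written for diagonalizable $E$.

| Gap between indices | Necessary and sufficient condition |
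|---|---|
| $0<\Delta<1/2$ | $np\,k^{1/(2\Delta)-1}\to\infty$ |
| $\Delta=1/2$ | $np\log n\to\infty$ |
| $\Delta>1/2$ | $np\to\infty$ |

The last condition is the one under which the empirical depth is already consistent. With tail indices $2$ and $4$, so that $\Delta=1/4$, the depth can be extrapolated by a power of $n$. With tail indices $1$ and $3$ it cannot be extrapolated at all.

Here is the heuristic reason. Add $\theta$ times the heaviest coordinate to the lightest one. At probability level $s$ this shear distorts the tail by a relative amount $\theta s^{-\Delta}$. The sample therefore carries information of order $n\int_{1/n}^{k/n}s^{-2\Delta}\,ds$ about $\theta$. When $\Delta>1/2$ this integral is dominated by the few most extreme points, and no averaging takes place.

Our contributions are organized as follows. Section 2 recalls the framework and earlier work. Section 3 introduces an estimator that fits an affine self-similarity to the sample cloud, and gives finite-sample bounds for it. Section 4 establishes the phase transition and the minimax rate. Section 5 answers the question of [3] for known axes and arbitrary real indices. Section 6 concludes. All proofs are in the Appendix.

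## 2 Background and Preliminaries

Throughout, $X_1,\dots,X_n$ are i.i.d. with law $P$ on $\mathbb R^d$, and $P_n$ is their empirical measure. The letter $H$ denotes a closed halfspace, and $N(H)=nP_n(H)$. The closed ball of radius $r$ about the origin is $\mathbb B_r$. Invertible affine maps form the group $\mathrm{Aff}(d)$ and are written as $(d+1)\times(d+1)$ matrices, with operator norm $\|\cdot\|$. The image of a measure $\pi$ under a map $a$ is $a\pi$. The constants $c,C>0$ may change from line to line. Probabilities are outer probabilities where necessary.

### 2.1 Statistical Depth

The halfspace depth relative to a measure $\pi$ is $D(x;\pi)=\inf\{\pi(H):x\in H\}$. As in [8], the loss of an estimator $\widehat D$ down to level $p$ is

$$
\mathcal L_p(\widehat D,P)=\sup_{x:\,D(x;P)\ge p}\left|\frac{\widehat D(x)}{D(x;P)}-1\right| .
$$

Suppose $\widehat D(x)=\inf\{\widehat P(H):x\in H\}$ for some estimator $\widehat P$ of halfspace probabilities. Then

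$$
\mathcal L_p(\widehat D,P)\le \sup_{H:\,P(H)\ge p}\left|\frac{\widehat P(H)}{P(H)}-1\right| . \tag{2.1}
$$

All our upper bounds are for the right-hand side. They therefore also cover the tail probabilities of all linear combinations of the coordinates. Deviations of $P_n$ are governed by a version of Alexander's capacity [1],

$$
\kappa(P)=\sup_{s>0}\ s^{-1}P\{x:D(x;P)\le s\}.
$$

### 2.2 Operator Regular Variation

We refer to [2, 13] for the general theory.

**Definition 2.1 (Tail model).** A tail model is a pair $(\nu,E)$ with the following properties.

- $E$ is a real $d\times d$ matrix whose eigenvalues have positive real parts.
- $\nu$ is a Borel measure on $\mathbb R^d\setminus\{0\}$, finite outside every neighbourhood of $0$.
- $\nu(t^EB)=\nu(B)/t$ for all $t>0$ and all Borel sets $B$.
- $\nu(H)>0$ for every halfspace $H$.

The last requirement is also made in [8]. Let $\gamma_-$ and $\gamma_+$ be the smallest and largest real parts of the eigenvalues of $E$. Put

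$$
\Delta=\gamma_+-\gamma_-,\qquad D_\nu=D(\cdot\,;\nu),\qquad \mathcal W[r,s]=\{H:r\le\nu(H)\le s\}.
$$

Prior knowledge about the axes is encoded by a closed subgroup $G$ of $\mathrm{Aff}(d)$ that contains every $t^E$. Its Lie algebra is $\mathfrak g$. The law $P$ is *operator regularly varying*, with normalizations in $G$, if there are $a_t\in G$ such that

$$
tP(a_tB)\longrightarrow\nu(B)\qquad(t\to\infty) \tag{2.2}
$$

for every Borel set $B$ bounded away from $0$ with $\nu(\partial B)=0$. The bias at level $1/t$, over a range $T\ge1$, is

$$
b(t,T)=\inf_{a\in G}\ \sup_{H\in\mathcal W[1/(8T),\,8]}\left|\frac{tP(aH)}{\nu(H)}-1\right| . \tag{2.3}
$$

Under (2.2), $\kappa(P)$ is finite and $b(t,T)\to0$ for each fixed $T$ (Lemma B.5).

For a matrix $W$, write $W^{(t)}=t^{-E}Wt^{E}$. This is $W$ expressed in the coordinates natural to level $1/t$. Define

$$
\lambda(t)=\sup_{W\in\mathfrak g,\ \|W\|=1}\|W^{(t)}\|,\qquad
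\Gamma(T)=\sum_{0\le i\le\log_2T}\lambda(2^i),\qquad
\Delta_G=\lim_{t\to\infty}\frac{\log\lambda(t)}{\log t}.
$$

The function $\lambda$ is submultiplicative. Two cases are of main interest.

- **Unknown axes:** $G=\mathrm{Aff}(d)$. For $t\ge1$ we have $\lambda(t)\asymp\|t^E\|\,\|t^{-E}\|\asymp t^\Delta(\log et)^q$. Here $q$ is an integer, equal to $0$ if $E$ is diagonalizable over $\mathbb C$. Thus $\Delta_G=\Delta$, and $\Gamma\asymp\lambda$ when $\Delta>0$.
- **Known axes:** $E$ is diagonal and $G$ consists of the coordinatewise affine maps. Then $\Delta_G=0$ and $\Gamma(T)\asymp\log eT$, whatever the indices are.

### 2.3 Statistical Depth and Multivariate EVT: Related Works

For $E=\gamma I$, Theorem 2 of [8] gives $\mathcal L_p\to0$ when $\log(np)=o(\sqrt k)$. The estimator used there is only approximately affine equivariant. In the same setting, [10] estimates extreme depth regions. Elliptical laws are treated in [15], and decay rates of the population and empirical depths in [17]. The standardized polar depth of [3] allows different margins, but it is a depth of the transformed vector and does not estimate $D(\cdot\,;P)$.

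Moving a rare set back into the sample by estimated marginal scalings is the method of de Haan and Sinha [5] and Drees and de Haan [7]. They study one sequence of failure sets, with known axes. We borrow this idea. Meerschaert and Scheffler [12] estimate direction-dependent indices and their axes from the sample covariance matrix. We know of no earlier relative error bound for halfspace probabilities with unknown axes and unequal indices, and of no earlier lower bound.

## 3 Extrapolation by a Fitted Affine Map

### 3.1 Definition of the Estimator

In normalized coordinates, the map $2^E$ halves the mass of every remote halfspace. We look for a map that does the same to the sample, and then iterate it. No eigenvalue or eigenvector has to be estimated, and the map need not be unique.

**Algorithm 1 (Extrapolated halfspace depth).** The input is the sample, an integer $k$ and the group $G$.

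1. Minimize over $A\in G$ the integer-valued criterion
$$
\Psi(A)=\max\{|2N(AH)-N(H)|:\ k\le N(H)\le4k\},\qquad \max\emptyset=0 .
$$
2. For a minimizer $A$ and a halfspace $H$, let $j\ge0$ be the least integer with $N(A^{-j}H)\ge k$. Set $\widehat P_A(H)=2^{-j}P_n(A^{-j}H)$, or $0$ if there is no such $j$.
3. Let $\widehat P$ be the supremum of $\widehat P_A$ over the minimizers. Output $\widehat D(x)=\inf\{\widehat P(H):x\in H\}$.

The estimator is exactly equivariant under $G$. The supremum in the last step serves only this purpose. The bounds below hold for every $A$ with $\Psi(A)\le\min\Psi+\sqrt k$.

### 3.2 Finite-Sample Bounds

Define the modulus

$$
\omega(h)=\sup\{|\nu(RH)-\nu(H)|:\ H\in\mathcal W[1/8,8],\ R\in G,\ \|R-I\|\le h\}.
$$

For every tail model, $\omega(h)\to0$ as $h\to0$ (Lemma B.1).

**Theorem 3.1 (Non-asymptotic bound).** *Fix $(\nu,E)$, $G$ and $\kappa_0\ge1$. There are constants $c,C$, depending only on these, with the following property. Let $\kappa(P)\le\kappa_0$, $1\le k\le n$, $0<p\le k/n$ and $\delta\in(0,1)$. Put*

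$$
T=\frac{k}{np},\qquad \varepsilon=b(n/k,T)+\sqrt{\frac{\log(2/\delta)}{k}} .
$$

*If $\varepsilon\Gamma(T)\le c$, then with probability at least $1-\delta$,*

$$
\sup_{H:\,P(H)\ge p}\left|\frac{\widehat P(H)}{P(H)}-1\right|\le C\big\{\varepsilon+\omega\big(C\varepsilon\Gamma(T)\big)\big\}.
$$

*If $\Delta_G<1$ and $\nu$ has a density that is bounded on compact subsets of $\mathbb R^d\setminus\{0\}$, the bound can be replaced by $C\varepsilon\Gamma(T)$.*

**Corollary 3.1 (Consistency beyond the data).** *Let $P$ satisfy (2.2).*

1. *If $b(n/k,T)=O(k^{-1/2})$ and $\Gamma(T)=o(\sqrt k)$, then $\mathcal L_p(\widehat D,P)\to0$ in probability.*
2. *If $\Delta_G<1/2$, there are sequences $k_n$ and $p_n$, depending on $P$, such that $np_n\to0$ and $\mathcal L_{p_n}(\widehat D,P)\to0$ in probability.*

**Remark 3.1.** The second statement needs neither a density nor a second-order condition. With unknown axes it applies whenever $\gamma_+\le1/2$, which is the range of finite variance. With known axes it applies to all positive indices, including the case of independent components. The first statement then gives the range $\log(np)=o(\sqrt k)$, obtained in [8] for equal indices.

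## 4 The Limits of Extrapolation

In this section $G=\mathrm{Aff}(d)$ and $\Delta>0$.

**Assumption 4.1 (Smoothness).** The measure $\nu$ has a positive density $f$ of class $C^2$ on $\mathbb R^d\setminus\{0\}$.

Such measures exist for every $E$: choose a smooth positive function on a smooth cross-section of the flow $t^E$, and extend it by homogeneity.

Fix a probability measure $P_0$ with a positive $C^1$ density $f_0$ that equals $f$ outside some ball $\mathbb B_{R_0}$. Fix $s_0>0$ so small that every halfspace with $\nu(H)\le s_0$ misses $\mathbb B_{2R_0}$. For $\beta>0$, let $\mathcal P_\beta$ be the class of laws $P$ such that, for some $a\in\mathrm{Aff}(d)$,

$$
\left|\frac{P(aH)}{\nu(H)}-1\right|\le\nu(H)^\beta\qquad\text{whenever }\nu(H)\le s_0 . \tag{4.1}
$$

This is a second-order condition of the usual polynomial type. The class is affine invariant and contains $P_0$. Our lower bounds hold even for estimators that know $\nu$, $E$ and $\beta$.

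Call a sequence $p_n\to0$ *attainable* if some estimators $\widehat D_n$ satisfy

$$
\sup_{P\in\mathcal P_\beta}P^n\{\mathcal L_{p_n}(\widehat D_n,P)>\eta\}\to0\qquad\text{for every }\eta>0.
$$

Put

$$
k_n=\lceil n^{2\beta/(2\beta+1)}\rceil,\qquad r_n=k_n^{-1/2}\,\Gamma\Big(\max\Big\{1,\frac{k_n}{np_n}\Big\}\Big).
$$

**Theorem 4.1 (Phase transition).** *Under Assumption 4.1, a sequence $p_n\to0$ is attainable if and only if*

1. *$r_n\to0$, when $0<\Delta<1/2$;*
2. *$np_n\log n\to\infty$, when $\Delta=1/2$;*
3. *$np_n\to\infty$, when $\Delta>1/2$.*

*In particular, $p_n=1/n$ is attainable if and only if $\Delta\le1/2$. The supremum of the exponents $\vartheta$ for which $n^{-\vartheta}$ is attainable is*

$$
1+\frac{2\beta}{2\beta+1}\Big(\frac1{2\Delta}-1\Big)_+ .
$$

The first case is attained by Algorithm 1 and the third by the empirical depth. Neither uses $\nu$ or $E$. In the critical case we use a two-stage estimator that does. Below the threshold we also have the exact rate.

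**Theorem 4.2 (Minimax rate).** *Let Assumption 4.1 hold, with $0<\Delta<1/2$ and $p_n\le k_n/n$.*

1. *Suppose $r_n\to0$. For each $\delta>0$ there is $C$ such that, for large $n$, Algorithm 1 with $k=k_n$ satisfies $\sup_{P\in\mathcal P_\beta}P^n\{\mathcal L_{p_n}(\widehat D,P)>Cr_n\}\le\delta$.*
2. *There is $c>0$ such that, for large $n$, every estimator satisfies $\sup_{P\in\mathcal P_\beta}P^n\{\mathcal L_{p_n}(\widehat D_n,P)\ge c\min(r_n,1)\}\ge1/4$.*

The impossibility is not confined to worst cases that vary with $n$. Let

$$
\psi(p)=\begin{cases}p^{2\Delta},&\Delta<1/2,\\ p\log(1/p),&\Delta=1/2,\\ p,&\Delta>1/2.\end{cases}
$$

**Theorem 4.3 (Impossibility at a fixed distribution).** *Let Assumption 4.1 hold, with $p_n\to0$ and $\liminf n\psi(p_n)<\infty$. Then no affine equivariant estimator satisfies $\mathcal L_{p_n}\to0$ in probability under $P_0$. For any jointly measurable estimator, the matrices $M\in GL(d)$ for which $\mathcal L_{p_n}\to0$ in probability under $MP_0$ form a Lebesgue null set.*

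**Remark 4.1.** Univariate EVT has a classical threshold at $\gamma=-1/2$, due to the unknown endpoint; see [18] and [4, Section 4.4]. There the scaling amplifies an error in location. Here it amplifies an error in the axes, so a threshold appears although every tail is heavy.

## 5 Marginal Standardization and Extrapolation

We now take the coordinate axes as given and allow arbitrary real indices. Let the margins $F_j$ be continuous. Since the depth involves both tails, we use the two-sided Pareto scale $\chi(u)=(1-u)^{-1}-u^{-1}$. Put

$$
V_j=\chi(F_j(X_j)),\qquad U_j=F_j^{\leftarrow}\circ\chi^{-1}.
$$

Then $X=U(V)$ almost surely, where $U$ acts coordinatewise.

**Assumption 5.1 (Dependence).** There is a measure $\mu$ such that $t\,\mathbb P(V\in tB)\to\mu(B)$ for Borel sets $B$ bounded away from $0$ with $\mu(\partial B)=0$. The measure $\mu$ is absolutely continuous and charges every open orthant.

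Nonsingular Student copulas are examples. The limit satisfies $\mu(tB)=\mu(B)/t$.

**Assumption 5.2 (Margins).** Each of the $2d$ marginal tails is in a max-domain of attraction, with its own index $\gamma\in\mathbb R$.

Let $h_\gamma(x)=\int_1^xs^{\gamma-1}ds$. Let $g$ be one of the $2d$ functions $y\mapsto\pm U_j(\pm y)$, with index $\gamma$. Its bias $b_g(t,T)$ is the infimum of the $b>0$ such that, for some $a>0$ and $a'\in\mathbb R$,

$$
a'+a\,h_\gamma((1-b)x)\le g(tx)\le a'+a\,h_\gamma((1+b)x),\qquad 1/2\le x\le T .
$$

Assumption 5.2 gives $b_g(t,T)\to0$ for fixed $T$ [4, Chapter 1]. Let $w_\gamma(T)$ equal $\log eT$, $(\log eT)^2$ or $T^{-\gamma}$, according as $\gamma>0$, $\gamma=0$ or $\gamma<0$.

**Algorithm 2 (Standardized extrapolation).** Put $t=n/k$.

1. Let $\widetilde U_j$ be the empirical version of $U_j$, and set $\widehat U_j=\widetilde U_j$ on $[-t,t]$. For $y>t$, let $\widehat U_j(y)=\hat a'+\hat a\,h_{\hat\gamma}(y/t)$ be the curve that agrees with $\widetilde U_j$ at $t$, $2t$ and $4t$. This is Pickands' estimator [16]. Proceed symmetrically for $y<-t$.
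2. Let $\widehat V_i$ have coordinates $\chi(R_{ij}/(n+1))$, where the $R_{ij}$ are the marginal ranks. Put $N_1=N$, and $N_s(H)=\#\{i:\widehat U(s\widehat V_i)\in H\}$ for $s=2,4,8,\dots$
3. For the least such $s\ge1$ with $N_s(H)\ge k$, set $\widehat P^{\rm st}(H)=N_s(H)/(ns)$, or $0$ if there is none. Output $\widehat D^{\rm st}(x)=\inf\{\widehat P^{\rm st}(H):x\in H\}$.

**Theorem 5.1 (Heavy, light and short tails).** *Let Assumptions 5.1 and 5.2 hold. Let $k\to\infty$, $k/n\to0$, $p\le k/n$ and $T=k/(np)$. Suppose that, for each of the $2d$ tails and each fixed $R$,*

$$
\{b_g(n/k,RT)+k^{-1/2}\}\,w_\gamma(T)\to0 . \tag{5.1}
$$

*Then*

$$
\sup_{H:\,P(H)\ge p}\left|\frac{\widehat P^{\rm st}(H)}{P(H)}-1\right|\to0\quad\text{in probability.}
$$

*If all $2d$ indices exceed $-1/2$, these conditions hold for some $k_n$ and $p_n$ with $np_n\to0$.*

When the bias is $O(k^{-1/2})$, condition (5.1) is the range condition of the one-dimensional result [8, Theorem 1]. No rate is required in Assumption 5.1, and the differences between the indices play no role.

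## 6 Conclusion

The halfspace depth can be extrapolated without a common tail index. With known axes, the range of extrapolation is set by the margins. With unknown axes, it is set by the gap $\Delta$, and nothing is gained over the empirical depth once $\Delta>1/2$. In that regime some knowledge of the axes, such as that implicit in marginal standardization, is necessary.

Several points are not addressed here. We give no data-driven choice of $k$ and no efficient method for minimizing $\Psi$. The constants in Theorem 3.1 are not explicit. Our estimator for $\Delta=1/2$ uses the tail model. Short tails are treated only along known axes and under joint tail dependence.

## Appendix A. Proofs and Intermediate Results

The lemmas of Appendix B do not depend on this appendix. We often use the following consequence of Lemma B.1, which we call *nesting*. A halfspace with $\nu(H)\ge s$ contains one of mass exactly $s$. A halfspace with $\nu(H)\le s$ is contained in one of mass exactly $s$.

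We also use the shells and tail regions

$$
\Omega_j=\{2^{-j-1}\le D_\nu<2^{-j}\}=2^{jE}\Omega_0,\qquad \mathcal T_\ell=\bigcup_{j\ge\ell}\Omega_j=2^{\ell E}\mathcal T_0 .
$$

The set $\Omega_0$ is bounded, and bounded away from $0$.

### A.1 Proofs of Results from Section 3

**Proof of Theorem 3.1.** Choose $a\in G$ for which the supremum in (2.3), with $t=n/k$, is at most $\varepsilon$. By equivariance we may assume $a=I$. Put $Q=nP/k$ and $Q_n=N/k$. On the event of Lemma B.4,

$$
\begin{aligned}
|Q_n(H)-Q(H)|&\le C\varepsilon\max\{Q(H),1\}&&\text{for all }H,\\
|Q(H)/\nu(H)-1|&\le\varepsilon&&\text{on }\mathcal W[1/(8T),8],\\
|Q_n(H)-\nu(H)|&\le C\varepsilon&&\text{on }\mathcal W[1/8,8].
\end{aligned}\tag{A.1}
$$

We take $c$ so small that every error term below is at most $1/100$.

*Step 1: a minimizer is close to an exact self-similarity.* If $1\le Q_n(H)\le4$, then $H\in\mathcal W[1/2,5]$ by nesting. So (A.1) applies to both $H$ and $2^EH$, and $\Psi(2^E)\le C\varepsilon k$.

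Let $A$ be a minimizer and $H\in\mathcal W[2,3]$. Then $1\le Q_n(H)\le4$, and hence $|2Q_n(AH)-\nu(H)|\le C\varepsilon$. By nesting, $AH\in\mathcal W[1/2,2]$. Therefore

$$
|\nu(2^{-E}AH)-\nu(H)|=|2\nu(AH)-\nu(H)|\le C\varepsilon .
$$

Let $K$ be the compact symmetry group of Lemma B.2. That lemma gives $A=A_0e^Z$, where $A_0=2^E\sigma$, $\sigma\in K$, $Z\in\mathfrak g$ and $\|Z\|\le C\varepsilon$. Note that $\nu(A_0H)=\nu(H)/2$ for all $H$.

*Step 2: powers.* We have $A^i=A_0^iR_i$, where

$$
R_i=e^{Z_{i-1}}\cdots e^{Z_0}\in G,\qquad Z_l=A_0^{-l}ZA_0^l .
$$

Since $2^E$ normalizes $K$, we can write $A_0^{-l}=\sigma_l2^{-lE}$ with $\sigma_l\in K$. Hence $\|Z_l\|\le C\varepsilon\lambda(2^l)$. As $\lambda$ is submultiplicative and $\varepsilon\Gamma(T)\le c$,

$$
\|R_i^{-1}-I\|\le h:=C\varepsilon\Gamma(T)\qquad\text{whenever }2^i\le8T .
$$

*Step 3: extrapolation.* Let $P(H)\ge p$, that is, $Q(H)\ge1/T$. By nesting, $\nu(H)\ge1/(2T)$. If $\nu(H)>2$, then $Q_n(H)\ge1$ and $Q(H)\ge1$. In that case $\widehat P_A(H)=P_n(H)$, and the first line of (A.1) gives the result.

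Otherwise choose $J$ with $2<2^J\nu(H)\le4$, so that $2^J\le8T$. For $0\le i\le J$ we have $A^{-i}H=R_i^{-1}A_0^{-i}H$, and $A_0^{-i}H$ has mass $2^i\nu(H)$. If this mass is at least $1/4$, the definition of $\omega$ and (A.1) give

$$
|Q_n(A^{-i}H)-2^i\nu(H)|\le C\varepsilon+\omega(h). \tag{A.2}
$$

If it is less than $1/4$, then $A_0^{-i}H$ lies in a halfspace of mass $1/4$, and so $Q_n(A^{-i}H)<1$.

By (A.2) with $i=J$, the algorithm stops at some $j\le J$. At that index $2^j\nu(H)\ge1/4$, so (A.2) yields

$$
\frac nk\widehat P_A(H)=2^{-j}Q_n(A^{-j}H)=\nu(H)\{1+O(\varepsilon+\omega(h))\}.
$$

Since $Q(H)=\nu(H)(1+O(\varepsilon))$, the bound follows, uniformly in $H$ and $A$. The last assertion follows from Lemma B.3. ∎

**Proof of Corollary 3.1.** The first part follows from Theorem 3.1, Lemma B.5 and (2.1).

For the second, choose $\eta>0$ with $(1+\eta)\Delta_G<1/2$ and take $T=k^{1+\eta}$. Then $\Gamma(T)=o(\sqrt k)$. For each fixed $k$, $b(n/k,k^{1+\eta})\to0$ as $n\to\infty$. So this bias is at most $k^{-1/2}$ along a sequence $k_n\to\infty$ that grows slowly enough. The first part applies, with $np_n=k_n^{-\eta}$. ∎

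### A.2 Proofs of Results from Section 4

#### A.2.1 Shears

Let $V_\pm$ be the sum of the generalized eigenspaces of $E$ with real part $\gamma_\pm$. Let $\mathfrak n$ be the space of linear maps that send $V_+$ into $V_-$ and vanish on the other generalized eigenspaces. Any product of two elements of $\mathfrak n$ is zero, so $e^Z=I+Z$ and $\det e^Z=1$.

The space $\mathfrak n$ is invariant under $Z\mapsto Z^{(t)}$. By the Jordan decomposition, this map has norm $\asymp\lambda(t)$ on $\mathfrak n$ for $t\ge1$, and bounded norm for $t\le1$.

There is also $Z_*\in\mathfrak n$ with $\|Z_*\|=1$ and $\|Z_*^{(t)}\|\asymp t^\Delta$ for all $t>0$. To see this, take $Z_*$ proportional to $vw^\top$. Here $v$ is a nonzero real part of an eigenvector of $E$ for the index $\gamma_-$, and $w$ is one of $E^\top$ for the index $\gamma_+$.

**Lemma A.1 (A shear changes the depth).** *There is $c_1\in(0,1)$ with the following property. If $Z\in\mathfrak n$, $t>0$ and $z=\|Z^{(t)}\|\in(0,1]$, then some point $x$ satisfies*

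$$
\frac{c_1}t\le D_\nu((I-Z)x)<\frac2t,\qquad \min\Big\{D_\nu(x),\frac2t\Big\}\ge(1+c_1z)\,D_\nu((I-Z)x).
$$

*Proof.* By homogeneity, assume $t=1$. Choose $r\le R$ with $\mathbb B_r\subset\{D_\nu\ge2\}$ and $\{D_\nu\ge1\}\subset\mathbb B_R$. Choose $x_0$ with $|x_0|=r$ and $|Zx_0|=rz$. Put

$$
x_m=(I-Z)^mx_0=x_0-mZx_0,\qquad m_0=\lceil3R/(rz)\rceil .
$$

Then $x_{m_0}\notin\mathbb B_R$. The function $\varphi=\max\{1,\min(D_\nu,2)\}$ therefore falls from $2$ at $x_0$ to $1$ at $x_{m_0}$. So $\varphi(x_m)-\varphi(x_{m+1})\ge1/m_0\ge cz$ for some $m$.

Take $x=x_m$. Since $\varphi(x)>1$, we have $\varphi(x)=\min\{D_\nu(x),2\}$ and $x\in\mathbb B_R$. Since $\varphi(x_{m+1})<2$, we have $D_\nu(x_{m+1})\le\varphi(x_{m+1})<2$. Finally $x_{m+1}\in\mathbb B_{2R}$, where $D_\nu$ is bounded below. ∎

For $Z\in\mathfrak n$, the measure $(I+Z)\nu$ has density $f_Z(x)=f((I-Z)x)$. Write $z_j=\|Z^{(2^j)}\|$.

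**Lemma A.2 (A shear is hard to detect).** *There is $c_2>0$ such that $|f_Z/f-1|\le Cz_j$ on $\Omega_j$ whenever $z_j\le c_2$. If $z_\ell\le c_2$, then*

$$
\int_{\mathcal T_\ell}(\sqrt{f_Z}-\sqrt f)^2\le C\sum_{j\ge\ell}2^{-j}\min(1,z_j^2).
$$

*Proof.* For $x=2^{jE}y$ with $y\in\Omega_0$, homogeneity gives $f_Z(x)/f(x)=f((I-Z^{(2^j)})y)/f(y)$. This proves the first claim, because $f$ is positive and $C^1$ near the closure of $\Omega_0$.

Let $J>\ell$ be the first index with $z_J>c_2$, if there is one. Each earlier shell contributes at most $C2^{-j}z_j^2$. Since $z_J\le Cz_{J-1}$, the inverse of $I-Z^{(2^J)}$ is bounded. So the set $(I-Z^{(2^J)})\mathcal T_0$ stays a fixed distance from $0$. It follows that

$$
\int_{\mathcal T_J}(f+f_Z)\le C2^{-J}\le C2^{-J}\min(1,z_J^2).\qquad∎
$$

We use Le Cam's two-point method in the following form. Suppose $D(x;P)\ge(1+\eta)D(x;P')$ and $D(x;P')\ge p$ at some point $x$, with $0<\eta\le1$. Then no function has loss below $\eta/4$ for both laws. Hence

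$$
P^n\{\mathcal L_p(\widehat D,P)\ge\eta/4\}+P'^{\,n}\{\mathcal L_p(\widehat D,P')\ge\eta/4\}\ge1-\mathrm{TV}(P^n,P'^{\,n}). \tag{A.3}
$$

Write $\mathsf h^2=\int(\sqrt{dP}-\sqrt{dP'})^2$. The right-hand side is at least $1-\sqrt n\,\mathsf h$, and also at least $\frac12(1-\mathsf h^2/2)^{2n}$.

By nesting, $\min\{P_0(H),s_0\}=\min\{\nu(H),s_0\}$ for all $H$. Therefore

$$
\min\{D(\cdot\,;P_0),s_0\}=\min\{D_\nu,s_0\}. \tag{A.4}
$$

#### A.2.2 Proof of Theorem 4.3

Work along a subsequence on which $n\psi(p_n)$ is bounded. Put $t=c_1/p_n$, $Z=Z_*^{(1/t)}$ and $B_n=I+Z$. Then $\|Z^{(t)}\|=1$, $z_j\asymp(2^j/t)^\Delta$ and $B_n\to I$.

Fix $\ell$ such that $\mathcal T_\ell$ misses $\mathbb B_{2R_0}$. For large $n$, the densities of $P_0$ and $B_nP_0$ on $\mathcal T_\ell$ are $f$ and $f_Z$. The complement of $\mathcal T_\ell$ is compact, and it contributes $O(\|Z\|^2)=O(z_\ell^2)$ to the squared Hellinger distance. By Lemma A.2,

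$$
\mathsf h^2(P_0,B_nP_0)\le C\sum_{j\ge\ell}2^{-j}\min\{1,(2^j/t)^{2\Delta}\}\le C\psi(p_n).
$$

We have $D(x;B_nP_0)=D((I-Z)x;P_0)$. So Lemma A.1 and (A.4) provide the point required in (A.3), with $\eta=c_1$.

Let $\rho_n(M)$ be the probability under $MP_0$ that the loss is at least $c_1/4$. Both the depth and the Hellinger distance are affine invariant. Hence there is $c>0$ such that, for all large $n$ in the subsequence,

$$
\rho_n(M)+\rho_n(MB_n)\ge c\qquad\text{for all }M\in GL(d). \tag{A.5}
$$

For an equivariant estimator $\rho_n$ is constant, which proves the first claim.

For the second we average, as in Le Cam's treatment of superefficiency [11]. Suppose $\rho_n\to0$ pointwise on a compact set $\mathcal M$ of positive Haar measure. Then $\int_{\mathcal M}\rho_n\to0$. Also

$$
\int_{\mathcal M}\rho_n(MB_n)\,dM\le\int_{\mathcal M}\rho_n+|\mathcal MB_n\setminus\mathcal M|\to0,
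$$

because $B_n\to I$. This contradicts (A.5). ∎

#### A.2.3 Proof of Theorem 4.2

Write $k=k_n$, $p=p_n$ and $T=k/(np)$. Note that $k^{-1/2}\le(k/n)^\beta\le Ck^{-1/2}$. The upper bound follows from Theorem 3.1 and Lemma B.5.

For the lower bound, we shear only the tail of $P_0$.

*The alternative.* Put $t=c_1/p$. Choose $\ell$ with $M_0k/n\le2^{-\ell}<2M_0k/n$, where the constant $M_0$ is fixed below. Let $\theta>0$ be a small constant. Since $t2^{-\ell}\asymp T$, there is $Z\in\mathfrak n$ with

$$
z_\ell\le\theta k^{-1/2},\qquad z:=\|Z^{(t)}\|=\min(1,c\,\theta r_n).
$$

Then $z_j\le C\theta k^{-1/2}$ for $j\le\ell$, and $z_j\le\theta k^{-1/2}\lambda(2^{j-\ell})$ for $j\ge\ell$. Let $B=I+Z$. Let $P_1$ have density $f_Z$ on $\mathcal T_\ell$ and $\varrho f_0$ elsewhere, where $\varrho$ is the normalizing constant.

*Distance.* Because $\Delta<1/2$, Lemma A.2 gives

$$
\int_{\mathcal T_\ell}(\sqrt{f_Z}-\sqrt f)^2\le C\theta^2k^{-1}2^{-\ell}\sum_{i\ge0}2^{-i}\lambda(2^i)^2\le C\theta^2/n .
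$$

By the Cauchy–Schwarz inequality, $|\varrho-1|\le C\theta\sqrt k/n$. Hence $n\,\mathsf h^2(P_0,P_1)\le C\theta^2\le1/4$ for small $\theta$.

*Membership in $\mathcal P_\beta$.* Put $\nu_1=B\nu$. For large $n$, both $\|Z\|$ and $z_\ell$ are at most $1/2$. Halfspaces of small mass are far from the origin. Rescaling by $2^{-\ell E}$ therefore gives a constant $c_3>0$, depending only on $\nu$, such that $\nu_1(H)\le c_32^{-\ell}$ implies $H\subset\mathcal T_\ell$. For these halfspaces $P_1(H)=\nu_1(H)$.

Now let $c_32^{-\ell}<\nu_1(H)\le s_0$. Then $H$ misses $\mathbb B_{R_0}$. On $H\setminus\mathcal T_\ell$, the ratio of the densities of $P_1$ and $\nu_1$ is $\varrho f/f_Z=1+O(\theta k^{-1/2})$, by Lemma A.2. For small $\theta$ this error is at most $(c_32^{-\ell})^\beta\le\nu_1(H)^\beta$. So $P_1$ satisfies (4.1) with $a=B$.

*Separation.* By nesting, $D(x;P_1)$ and $D_\nu((I-Z)x)$ agree after truncation at $c_32^{-\ell}$. Take $M_0=2/(c_1c_3)$, so that $c_32^{-\ell}\ge2/t$. Lemma A.1 and (A.4) give a point with

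$$
D(x;P_0)\ge(1+c_1z)D(x;P_1),\qquad D(x;P_1)\ge p.
$$

The right-hand side of (A.3) is at least $1/2$, and the result follows. ∎

#### A.2.4 The critical case

In this subsection $\Delta=1/2$.

**Lemma A.3 (Linearization).** *There are linear forms $L_H$ on $\mathfrak g$ such that, uniformly in $H\in\mathcal W[2,3]$,*

$$
\nu(e^WH)=\nu(H)+L_H(W)+O(\|W\|^{5/3})\qquad(W\to0).
$$

*There are $H_1,\dots,H_m\in\mathcal W[2,3]$ such that $L=(L_{H_i})_{i\le m}$ is injective on $\mathfrak n$.*

*Proof.* These halfspaces lie in $\mathcal T_{-2}$, and

$$
\nu(e^WH)=\int_H\frac{f(e^Wx)\det e^W}{f(x)}\,\nu(dx).
$$

For $x\in\Omega_j$, the integrand is a $C^2$ function of $W^{(2^j)}$ near $0$, with bounds that do not depend on $j$. Moreover $\|W^{(2^j)}\|\le C2^{3j/5}\|W\|$. Let $L_H$ be the integral of the linear term, which converges.

Choose $J$ such that $2^{3J/5}\|W\|$ is of the order of a small constant. The Taylor remainders on the shells $j<J$ add up to at most

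$$
C\sum_{-2\le j<J}2^{-j}2^{6j/5}\|W\|^2\le C\|W\|^{5/3}.
$$

The masses of $\mathcal T_J$ and $e^W\mathcal T_J$, and the linear term on $\mathcal T_J$, are all $O(2^{-J})=O(\|W\|^{5/3})$. This proves the expansion.

Suppose $Y\in\mathfrak n$ and $L_H(Y)=0$ for all $H\in\mathcal W[2,3]$. By Lemma B.2, $e^{sY}$ is within $o(s)$ of $K$ as $s\to0$. So $Y$ is in the Lie algebra of $K$. As $K$ is compact and $e^{sY}=I+sY$, we get $Y=0$. Finitely many $H$ suffice, because $\mathfrak n$ has finite dimension. ∎

**Proposition A.1.** *If $\Delta=1/2$ and $np_n\log n\to\infty$, then $p_n$ is attainable.*

*Proof.* The loss is monotone in $p$, so we may assume $1/\log n\le np\le1$. After splitting the data, we may also assume that we have two independent samples of size $n$, with counts $N$ and $N'$. Put $k=k_n$, $t=n/k$, $T=k/(np)$ and $J=\log_2k\asymp\log n$. All estimates are uniform over $\mathcal P_\beta$.

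*First stage.* Choose $\hat a\in\mathrm{Aff}(d)$ to minimize, up to $k^{-1/2}$,

$$
\sup_{H\in\mathcal W[2,3]}|N(\hat aH)/k-\nu(H)|.
$$

Let $a$ be as in (4.1). Work on the event of Lemma B.4 with a fixed small $\delta$, and let the constants depend on $\delta$. At $at^E$ the criterion is $O(k^{-1/2})$. As in Step 1 of Section A.1, nesting and Lemma B.2 give $\hat a=at^E\sigma e^Z$, with $\sigma\in K$ and $\|Z\|\le Ck^{-1/2}$.

Let $\mathfrak n'$ be the complement of $\mathfrak n$ in $\mathfrak g$ that is invariant under $W\mapsto W^{(s)}$. On $\mathfrak n'$ this map has norm at most $Cs^{1/2-\zeta}$ for $s\ge1/4$, for some $\zeta\in(0,1/2)$. By the inverse function theorem, $e^Z=e^{Y'}e^Y$, where $Y\in\mathfrak n$ and $Y'\in\mathfrak n'$ have norms $O(k^{-1/2})$. By (4.1),

$$
tP(\hat aH)=\nu(e^{Y'}e^YH)\{1+O(k^{-1/2})\}\qquad\text{whenever }\nu(e^{Y'}e^YH)\le8. \tag{A.6}
$$

*Second stage.* Condition on the first sample. For integers $j\in[J/3,J/2]$, put $m_j=k2^{-j}$ and

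$$
\xi_j=\sqrt{m_j}\,\big(N'(\hat a2^{jE}H_i)/m_j-\nu(H_i)\big)_{i\le m}.
$$

We have $k^{1/2}\le m_j\le k^{2/3}$, and

$$
\|Y^{(2^j)}\|\le Cm_j^{-1/2}(\log k)^q,\qquad \|Y'^{(2^j)}\|\le Cm_j^{-1/2}k^{-\zeta/3}.
$$

So (A.6) and Lemma A.3 give, for some $\zeta'>0$,

$$
\mathbb E\,\xi_j=\sqrt{m_j}\,L(Y^{(2^j)})+O(k^{-\zeta'}).
$$

The covariance of two counts is at most the smaller of their means in absolute value. Hence the covariances between $\xi_j$ and $\xi_{j'}$ are $O(2^{-|j-j'|/2})$. The covariance matrix of the whole vector $\xi$ thus has bounded operator norm.

Let $\widehat Y\in\mathfrak n$ minimize $\sum_j|\xi_j-\sqrt{m_j}\,L(\widehat Y^{(2^j)})|^2$. Least squares projects the error onto a space of fixed dimension, and $L$ is injective on $\mathfrak n$. So $W=\widehat Y-Y$ satisfies

$$
\sum_jm_j\|W^{(2^j)}\|^2=O_P(1).
$$

By the Jordan decomposition on $\mathfrak n$, $\|W^{(s)}\|\asymp s^{1/2}\|\Pi(\log_2s)\|$, where $\Pi$ is a matrix polynomial of bounded degree. Norms on such polynomials are equivalent. After rescaling the variable by $J$, this gives for large $J$

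$$
\sup_{|x|\le2J}\|\Pi(x)\|^2\le\frac CJ\sum_{J/3\le j\le J/2}\|\Pi(j)\|^2=O_P\Big(\frac1{kJ}\Big).
$$

Therefore, uniformly in $1/4\le s\le2T$,

$$
\|W^{(s)}\|=O_P\big((np\log n)^{-1/2}\big)=o_P(1),\qquad \|Y'^{(s)}\|\le C(k\log n)^{1/2-\zeta}k^{-1/2}=o(1). \tag{A.7}
$$

*The estimator.* Estimate $P(H)$ by $N(H)/n$ if $N(H)\ge k$, and by $t^{-1}\nu(e^{\widehat Y}\hat a^{-1}H)$ otherwise. In the first case Lemma B.4 applies.

In the second case, $p\le P(H)\le2k/n$. Put $H_*=e^{Y'}e^Y\hat a^{-1}H$ and $s=1/\nu(H_*)$. By (A.6) and nesting, $1/4\le s\le2T$ and $P(H)=(1+o(1))/(st)$. The estimate equals

$$
(st)^{-1}\,\nu\big(e^{W^{(s)}}e^{-Y'^{(s)}}s^{-E}H_*\big),
$$

and $s^{-E}H_*$ has mass $1$. By (A.7) and $\omega(0+)=0$, the ratio tends to $1$ uniformly in $H$. Since $\delta$ was arbitrary, (2.1) completes the proof. ∎

#### A.2.5 Proof of Theorem 4.1

The first case follows from Theorem 4.2, applied to $\min(p_n,k_n/n)$.

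In the other two cases, necessity follows from Theorem 4.3, since $\mathcal P_\beta$ contains every $MP_0$. Sufficiency for $\Delta=1/2$ is Proposition A.1. For $\Delta>1/2$, apply Lemma B.4 to the empirical depth with $k=np_n$, and use Lemma B.5.

The formula for the exponent follows from $\Gamma(T)\asymp T^\Delta(\log eT)^q$. ∎

### A.3 Proof of Theorem 5.1

For a halfspace $H=\{\langle u,x\rangle\ge u_0\}$, choose $\sigma\in\{\pm1\}^d$ with $\sigma_ju_j\ge0$ for all $j$. The sets $A=U^{-1}(H)$ and $\widehat A=\widehat U^{-1}(H)$ are *$\sigma$-increasing*: membership is preserved when any $\sigma_jv_j$ is increased.

*Step 1: the size of $A$.* Let $P(H)>0$, and put $r=\inf\{\rho>0:\rho\sigma\in A\}<\infty$. Then $A$ contains $\{\min_j\sigma_jv_j>r\}$. If $r>0$, it is contained in $\{\max_j\sigma_jv_j\ge r\}$. By Assumption 5.1,

$$
\frac c{1+r}\le P(H)\le\frac Cr,\qquad \mu(A)\asymp\frac1r\quad(r>0). \tag{A.8}
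$$

In particular, for small $s$, $D(X;P)\le s$ implies $|V|_\infty\ge c/s$ almost surely. So $\kappa(P)<\infty$.

*Step 2: approximation of monotone sets.* Fix $\rho>0$. Consider monotone sets $S\subset\{|v|_\infty\ge\rho\}$, of any orientation $\sigma$. Partition $[-R,R]^d$ into cubes of side $h\le\rho/6$. Call a cube *critical* for $S$ if the concentric closed cube of side $3h$ meets both $S$ and its complement.

Each diagonal chain of cubes in direction $\sigma$ contains at most four critical cubes. So for fixed $R$ the critical cubes have total volume $O(h)$. They lie in $\{|v|_\infty\ge\rho/2\}$. Since $\mu$ is absolutely continuous, for any $\eta>0$ we can choose $R$, and then $h$, such that for every $S$ the critical cubes and the exterior of $[-R,R]^d$ have total $\mu$-mass at most $\eta$.

Now let $\mu_m$ be measures that converge to $\mu$ on that exterior and on each cube away from the origin. Let $S'$ be any Borel set that agrees with $S$ on the non-critical cubes. Then, uniformly in $S$ and $S'$,

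$$
|\mu_m(S')-\mu(S)|\le2\eta+o(1). \tag{A.9}
$$

Apply this to the measures $r\,\mathbb P(V/r\in\cdot)$ and to $S=S'=A/r$. With (A.8) we obtain

$$
P(H)=\mu(A)(1+o(1)),\qquad\text{uniformly as }r\to\infty. \tag{A.10}
$$

*Step 3: the margins.* Let $t=n/k$. We claim that, for fixed $R\ge2$ and $h>0$, with probability tending to one,

$$
U_j(y-h\tau)\le\widehat U_j(y)\le U_j(y+h\tau)\qquad\text{for all }t\le\tau\le R/p\text{ and }|y|\le R\tau. \tag{A.11}
$$

For fixed $x\ne0$, the usual estimate for intermediate order statistics gives $\widetilde U_j(tx)=U_j(tx(1+O_P(k^{-1/2})))$. Together with monotonicity, this proves (A.11) for $|y|\le t$.

Consider next an upper tail $g=U_j$; lower tails are symmetric. Put $\varepsilon=b_g(t,2R^2T)+k^{-1/2}$. By location and scale equivariance, we may take $a'=0$ and $a=1$ in the definition of the bias. Then $\widetilde U_j(tx)=h_\gamma(x)+O_P(\varepsilon)$ for $x=1,2,4$. Hence

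$$
(\hat a',\hat a,\hat\gamma)=(0,1,\gamma)+O_P(\varepsilon).
$$

Condition (5.1) implies $\varepsilon\log eT\to0$. So, uniformly in $1\le x\le R^2T$,

$$
|\widehat U_j(tx)-h_\gamma(x)|\le O_P(\varepsilon)\Big(1+\int_1^xs^{\gamma-1}\log(es)\,ds\Big)\le O_P(\varepsilon)\,x^\gamma w_\gamma(x)=o_P(1)\,x^\gamma .
$$

For $0<\eta\le1/2$ we have $|h_\gamma((1\pm\eta)x)-h_\gamma(x)|\asymp\eta x^\gamma$, and the bias tends to zero. Thus, with probability tending to one,

$$
U_j((1-\eta)y)\le\widehat U_j(y)\le U_j((1+\eta)y)\qquad\text{for }t\le y\le R^2/p.
$$

Taking $\eta\le h/R$ proves (A.11).

*Step 4: conclusion.* Halfspaces with $N(H)\ge k$ are handled by Lemma B.4, since $\kappa(P)<\infty$. By the same lemma, with probability tending to one, all the others satisfy $P(H)\le2k/n$. For those that also have $P(H)\ge p$, (A.8) and (A.10) give

$$
ct\le r\le C/p,\qquad t\mu(A)\le3.
$$

Let $s_*$ be the least element of $\{2,4,\dots\}$ with $s_*t\mu(A)\ge2$. Then $s_*t\mu(A)\le6$. For $2\le s\le s_*$, put $\tau=st$. Then $t\le\tau\le Cr\le C/p$. Hence $A/\tau\subset\{|v|_\infty\ge\rho\}$ for a fixed $\rho>0$.

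By (A.11), for $|v|_\infty\le R$ with $R$ large enough,

$$
v-h\sigma\in A/\tau\ \Longrightarrow\ v\in\widehat A/\tau\ \Longrightarrow\ v+h\sigma\in A/\tau .
$$

So $\widehat A/\tau$ agrees with $A/\tau$ on the non-critical cubes.

Let $\widehat\mu_n=k^{-1}\sum_i\delta_{\widehat V_i/t}$. It converges in probability to $\mu$ on each of the finitely many sets of Step 2. Indeed, this holds with $V_i$ in place of $\widehat V_i$, by Chebyshev's inequality. Passing to ranks moves each face of a cube by $o_P(1)$, and $\mu$ gives the faces no mass.

Now (A.9), with $\eta$ arbitrary, gives

$$
N_s(H)/k=\widehat\mu_n(\widehat A/\tau)=st\,\mu(A)+o_P(1),
$$

uniformly in $H$ and $2\le s\le s_*$. The algorithm therefore stops at some $s\le s_*$. There $N_s(H)/k\ge1$, so the error is also $o_P(1)$ in relative terms. Thus $\widehat P^{\rm st}(H)=\mu(A)(1+o_P(1))$, and (A.10) proves the first assertion.

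If all indices exceed $-1/2$, then $w_\gamma(k^{1+\eta})=o(\sqrt k)$ for a small $\eta>0$. Take $T=k^{1+\eta}$, and let $k_n\to\infty$ so slowly that $b_g(n/k,kT)\le k^{-1/2}$ for each tail. Then (5.1) holds and $np_n=k_n^{-\eta}\to0$. ∎

## Appendix B. Auxiliary Lemmas

**Lemma B.1 (Geometry of a tail model).**

1. *The map $H\mapsto\nu(H)\in(0,\infty]$ is continuous, and it is finite exactly when $0\notin H$. In that case $\nu(\partial H)=0$.*
2. *For $0<r\le s<\infty$, $\mathcal W[r,s]$ is compact, and $\mathcal W[s,s]$ contains exactly one halfspace of each direction.*
3. *$D_\nu(t^Ex)=D_\nu(x)/t$. The sets $\{D_\nu\ge s\}$ are compact convex neighbourhoods of $0$ that exhaust $\mathbb R^d$ as $s\to0$.*

*Proof.* Write the halfspaces that miss $0$ as $H_u=\{\langle u,x\rangle\ge1\}$, with $u\ne0$. For each $x$, the function $s\mapsto\langle u,e^{sE}x\rangle$ is analytic and tends to $0$ as $s\to-\infty$. So it equals $1$ only on a countable set. By Fubini's theorem, $\int\nu(e^{-sE}\partial H_u)\,ds=0$, and hence $\nu(\partial H_u)=0$.

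By dominated convergence, $\Lambda(u)=\nu(H_u)$ is continuous and tends to $0$ as $u\to0$. It satisfies $\Lambda(u)=t\Lambda(t^{-E^\top}u)$. Choose $t\ge1$ so that $t^{-E^\top}u$ lies on the unit sphere, where $\Lambda$ has a positive minimum. This shows that $\Lambda(u)\to\infty$ as $|u|\to\infty$. Part 1 and the compactness in part 2 follow.

Let $\Sigma=\{r<\langle\theta,x\rangle<r'\}$ with $0<r<r'$. The orbit of every point of $\{\langle\theta,x\rangle\ge r'\}$ spends a positive time in $\Sigma$. By Fubini's theorem again, $\nu(\Sigma)>0$. So the mass is strictly monotone along parallel halfspaces, which completes part 2.

Finally, by continuity, $\{D_\nu<s\}$ is the union of the interiors of the halfspaces of mass less than $s$. Part 3 follows from part 2 and homogeneity. ∎

**Lemma B.2 (Stability of symmetries).** *The group $K=\{S\in G:\nu(SH)=\nu(H)\text{ for all }H\}$ is compact and is normalized by every $t^E$. There are $c,C>0$ such that, if $S\in G$ and*

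$$
\eta(S):=\sup_{H\in\mathcal W[2,3]}|\nu(SH)-\nu(H)|\le c,
$$

*then $S=\sigma e^Z$ with $\sigma\in K$, $Z\in\mathfrak g$ and $\|Z\|\le C\eta(S)$.*

*Proof.* The normalization property follows from the homogeneity of $\nu$.

*Compactness.* Let $\mathcal C$ be the closed set of affine maps that send $\mathcal W[2,2]$ into $\mathcal W[1,3]$. The halfspaces in $\mathcal W[1,3]$ are at distances from $0$ in some interval $[r,R]$ with $r>0$. Let $M$ be the intersection of the closed complements of the halfspaces in $\mathcal W[2,2]$. An affine map permutes directions. So for $S\in\mathcal C$, both $M$ and $SM$ lie between $\mathbb B_r$ and $\mathbb B_R$. Thus $S$ and $S^{-1}$ are bounded, and $\mathcal C$ is compact.

*Rigidity.* Let $K_s$ be the set of affine maps that send $\mathcal W[s,s]$ into itself. By Lemma B.1 they send it onto itself, so $K_s$ is a group. The group $K_2\subset\mathcal C$ is compact. By homogeneity, $S\in K_s$ if and only if $(s/2)^ES(s/2)^{-E}\in K_2$.

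By Chevalley's theorem, a compact group of real matrices is the zero set of a family of polynomials [14, Chapter 3, §4]. The matrix $(s/2)^ES(s/2)^{-E}$ is analytic in $s>0$. Hence, if $S\in K_s$ for all $s$ in an interval, then $S\in K_s$ for all $s>0$. So an element of $G$ that preserves masses on some $\mathcal W[r,s]$ with $r<s$ belongs to $K$. In particular $K=G\cap\bigcap_sK_s$ is compact.

*Linear bound.* We adapt the argument used for the closed subgroup theorem. If the claim fails, there are $S_m\in G$ with $\eta_m=\eta(S_m)\le1/m$ that have no representation with $\|Z\|\le m\eta_m$. By the two preceding steps, a subsequence converges to an element of $K$.

Let $\mathfrak m$ be a complement of the Lie algebra of $K$ in $\mathfrak g$. For large $m$ we can write $S_m=\sigma_me^{Z_m}$, with $\sigma_m\in K$, $Z_m\in\mathfrak m$ and $Z_m\to0$. Necessarily $\|Z_m\|>m\eta_m$. Along a further subsequence, $Z_m/\|Z_m\|\to Z\in\mathfrak m$.

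Fix $s>0$ and put $l_m=\lfloor s/\|Z_m\|\rfloor$, so that $l_m\eta_m\to0$. We have $\eta(e^{Z_m})=\eta_m$. Let $H\in\mathcal W[9/4,11/4]$. For large $m$, induction shows that the first $l_m$ iterates of $H$ under $e^{Z_m}$ stay in $\mathcal W[2,3]$, and that

$$
|\nu(e^{l_mZ_m}H)-\nu(H)|\le l_m\eta_m .
$$

In the limit, $\nu(e^{sZ}H)=\nu(H)$. By rigidity, $e^{sZ}\in K$ for all $s>0$. So the unit vector $Z\in\mathfrak m$ lies in the Lie algebra of $K$, which is a contradiction. ∎

**Lemma B.3 (Lipschitz modulus).** *If $\Delta_G<1$ and $\nu$ has a density bounded on compact subsets of $\mathbb R^d\setminus\{0\}$, then $\omega(h)\le Ch$ for small $h$.*

*Proof.* Write $R=e^Z$ with $Z\in\mathfrak g$ and $\|Z\|\le Ch$. For $H\in\mathcal W[1/8,8]$ and small $h$, both $H$ and $RH$ lie in $\mathcal T_{-5}$. With $H'=2^{-jE}H$,

$$
\nu((RH\triangle H)\cap\Omega_j)=2^{-j}\,\nu\big((e^{Z^{(2^j)}}H'\triangle H')\cap\Omega_0\big).
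$$

If $\|Z^{(2^j)}\|\le1$, the last set lies within distance $C\|Z^{(2^j)}\|$ of the hyperplane $\partial H'$. Its mass is then at most $C\|Z^{(2^j)}\|$. This bound is trivial if $\|Z^{(2^j)}\|>1$. Summing over $j$ gives

$$
\omega(h)\le Ch\sum_{j\ge-5}2^{-j}\lambda(2^j),
$$

and the series converges. ∎

**Lemma B.4 (Relative deviations).** *Let $\delta\in(0,1)$, and let $k\ge\log(2/\delta)$ be real. With probability at least $1-\delta$, for all $H$,*

$$
|P_n(H)-P(H)|\le C_d\sqrt{\frac{\kappa(P)\log(2/\delta)}k}\ \max\Big\{P(H),\frac kn\Big\}.
$$

*Proof.* We use [9, Theorem 1]. Consider a class of VC dimension $v$ whose members lie in a set of probability at most $s$, and let $\delta'\le1/2$. With probability at least $1-\delta'$, the largest deviation $|P_n-P|$ over the class is at most

$$
C\Big\{\sqrt{\frac{sv\log(1/\delta')}n}+\frac{\log(1/\delta')}n\Big\}.
$$

For each integer $l\ge0$, apply this to the halfspaces with $P(H)\le2^lk/n$. Take $v=d+1$, $s=\kappa(P)2^lk/n$ and $\delta'=2^{-l-1}\delta$. Divide by $2^{l-1}k/n$ and take a union bound over $l$. ∎

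**Lemma B.5 (Bias and capacity).** *Under (2.2), $b(t,T)\to0$ for fixed $T$, and $\kappa(P)<\infty$. On $\mathcal P_\beta$, $\kappa$ is bounded, and $b(t,T)\le(8/t)^\beta$ for all $T$ and all $t\ge8/s_0$.*

*Proof.* If $u_t\to u\ne0$, then $H_{u_t}\triangle H_u$ eventually lies in $\{|\langle u,x\rangle-1|\le\eta|x|\}$, for any $\eta>0$. This closed set is bounded away from $0$. Its mass tends to $\nu(\partial H_u)=0$ as $\eta\to0$. So (2.2) holds uniformly on compact sets of halfspaces that miss $0$, and $b(t,T)\to0$. On $\mathcal P_\beta$, take $a_t=at^E$ with $a$ as in (4.1); this gives the stated bound on $b$.

Cover $\{D_\nu\le2\}$ by $2d$ halfspaces $H_i$ that miss $0$. In both cases there is $t_0$, uniform over $\mathcal P_\beta$ in the second case, such that for $t\ge t_0$,

$$
|tP(a_tH)/\nu(H)-1|\le1/4\qquad\text{for }H\in\mathcal W[2,2]\cup\{H_1,\dots,H_{2d}\}.
$$

By nesting, $\{D(\cdot\,;P)\le1/t\}\subset a_t\{D_\nu\le2\}$. Hence $\kappa(P)\le\max\{t_0,\tfrac54\sum_i\nu(H_i)\}$. ∎
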